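# Type isomorphisms with higher-order references and natural numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all arenas, of any branching and depth, up to isomorphism in the game model of higher-order references. Every arena has a canonical subforest, its *core*, and two arenas are isomorphic exactly when their cores are the same forest. For the language of Abramsky, Honda and McCusker, with natural numbers, we obtain a complete proof system for type isomorphism. We also show that the problem is PSPACE-complete and has no finite equational axiomatization.

## 1. Previous and new results

Let $\mathcal L$ be the call-by-value language of [1], with general references, bad variables (`mkvar`) and types
$$A::=\mathsf{unit}\mid\mathsf{nat}\mid A\times A\mid A\to A\mid\mathsf{var}[A].$$
Write $A\cong_{\mathcal L}B$ if there are terms $x:A\vdash M:B$ and $y:B\vdash N:A$ whose two composites are observationally equivalent to the identities. Let **Gam** be the category of arenas and well-bracketed single-threaded strategies, with no restriction on branching.

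**Previous results.** Laurent [7] proved that arenas are isomorphic by innocent, or visible, strategies exactly when they are isomorphic as forests. He asked whether visibility can be dropped.

Clairambault [3] proved that it can for finitely branching arenas, and noted that it suffices for each move to enable finitely many questions. He deduced a finite equational theory of isomorphisms for $\mathcal L$ with booleans in place of $\mathsf{nat}$. The journal version [4] adds sums and the empty type.

Both papers show that the characterization fails under infinite branching, by exhibiting an isomorphism between
$$(\mathsf{nat}\to\mathsf{unit})\to(\mathsf{nat}\to\mathsf{unit})\to\mathsf{unit}\quad\text{and}\quad(\mathsf{nat}\to\mathsf{unit})\to(\mathsf{unit}\to\mathsf{unit})\to\mathsf{unit}.\tag{1}$$
To my knowledge, no classification of infinitely branching arenas was known, and no proof system or decision procedure for $\cong_{\mathcal L}$.

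**New results.**

**Theorem A.** Every arena $A$ has a canonical subforest $\mathrm{core}(A)$ that is isomorphic to $A$ in **Gam**. Two arenas are isomorphic in **Gam** if and only if their cores are isomorphic as labelled forests. If each move of $A$ enables finitely many questions, then $\mathrm{core}(A)=A$.

The last sentence recovers Clairambault's theorem on arenas. For countable arenas, the core deletes a question when infinitely many equivalent questions are necessarily available before it becomes enabled.

**Theorem B.** For types $A,B$ of $\mathcal L$, the following are equivalent:

1. $A\cong_{\mathcal L}B$.
2. The arenas of $\mathsf{unit}\to A$ and $\mathsf{unit}\to B$ have isomorphic cores.
3. $A=B$ is derivable from the six axioms and two rules of Section 7.

**Theorem C.** Deciding $A\cong_{\mathcal L}B$ is PSPACE-complete. It is already PSPACE-hard for $\mathsf{var}$-free types in which every arrow has domain $\mathsf{unit}$ or $\mathsf{nat}$ and arrows are nested at most four deep.

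**Theorem D.** No finite set of equations with type variables axiomatizes $\cong_{\mathcal L}$.

**Sources of ideas.** Lemma 1 is due to Clairambault, building on Laurent. We reprove it because [3, 4] assume finite branching throughout. Lemma 2 is a form of bisimulation up to congruence, as in Caucal [2]. Normal forms obtained by erasing subterms appear in the work of Hirschkoff and Pous [6] on CCS with replication. The hardness proof is in the spirit of Statman [9]. An analogue of Theorem D holds, for different reasons, in the pure λ-calculus with sums [5].

The passage from games to programs uses two published theorems, stated in Section 6.

## 2. Isomorphisms and threads

We use the standard definitions of [1, 3]. Replacing an arena by its forest of paths does not change its plays. So we regard an arena as a forest whose nodes carry a polarity (O or P) and are questions or answers. Roots are O-questions, polarity alternates along edges, and the parent of an answer is a question. Forest isomorphism is then the path isomorphism of [3].

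Let $\mathrm{Th}(A)$ be the set of well-bracketed justified sequences on $A$ in which only the first move is initial. They need not alternate. Under the prefix order $\mathrm{Th}(A)$ is a tree. Each edge carries the label (O/P and question/answer) of the move added.

**Lemma 1.** $A\cong B$ in **Gam** if and only if $\mathrm{Th}(A)\cong\mathrm{Th}(B)$ as labelled trees.

*Proof.* Suppose $s=a_1\dots a_n\in\mathrm{Th}(A)$ and $t=b_1\dots b_n\in\mathrm{Th}(B)$ have the same labels. Let $z(s,t)$ be the sequence on $A\Rightarrow B$ whose $i$-th block is $b_ia_i$ if these are O-moves of $B$ and $A$, and $a_ib_i$ otherwise. Pointers are inherited, and $a_1$ points to $b_1$. The block of an answer is in the opposite order to the block of its question, so $z(s,t)$ is a legal play.

Given a tree isomorphism $\varphi$, the plays $z(s,\varphi s)$ are the threads of a single-threaded strategy $\sigma_\varphi$, which responds to every legal move. We have $\sigma_{\mathrm{id}}=\mathrm{id}$ and $\sigma_\varphi;\sigma_\psi=\sigma_{\psi\varphi}$. So $\sigma_\varphi$ is invertible.

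Conversely, let $\sigma:A\to B$ and $\tau:B\to A$ be inverse. Call $(s,t)$ *matched* if $s,t$ have the same labels, $z(s,t)\in\sigma$ and $z(t,s)\in\tau$. For a matched pair, these two plays glue to interactions witnessing $z(s,s)\in\sigma;\tau$ and $z(t,t)\in\tau;\sigma$. By determinism these witnesses are unique.

After $z(s,t)$, the strategy $\sigma$ responds to every legal Opponent move, and responds in the other component. Indeed, the move is also a legal external move in one of the two interactions. Without such a response, that composite would not be copycat. The same holds for $\tau$ after $z(t,s)$.

Now let $sa\in\mathrm{Th}(A)$, with $a$ an O-move. Play $a$ in the right copy of $A$ in $\sigma;\tau$. Then $\tau$ responds with some $b$ in $B$, and $\sigma$ responds to $b$ in $A$, necessarily with the copy of $a$. Thus
$$z(t,s)\,ab\in\tau,\qquad z(s,t)\,ba\in\sigma.$$
A question cannot be followed immediately by an answer in the other component, so $a$ and $b$ have the same label. By single-threadedness, $b$ is initial only if $a$ is. Hence $(sa,tb)$ is matched, and $b$ is unique by determinism.

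If $a$ is a P-move, play it in the left copy and exchange the roles of $\sigma$ and $\tau$. By symmetry, each extension of $t$ also has a unique partner. So matching is the graph of a tree isomorphism. ∎

## 3. Pools

Fix an infinite cardinal $\kappa$ bounding the sizes of the arenas considered. From now on a *tree* has at most $\kappa$ nodes and satisfies the conditions on arenas, except that its root may be a question of either polarity. Its polarity is that of its root. Isomorphic trees are identified.

A *pool* is a multiset of at most $\kappa$ trees. Pools form a commutative monoid under $+$, with zero $0$. A bijection of pools means a bijection of their occurrences. For a set $C$ of trees, $|P|_C$ is the number of occurrences in $P$ of members of $C$. Pools $P,Q$ *agree modulo* an equivalence $e$ if $|P|_C=|Q|_C$ for every $e$-class $C$.

For a node $m$, let $K(m)$ be the pool of subtrees rooted at the question children of $m$. For a tree $t$, write $K(t)$ for $K$ of its root, and $\mathrm{Ans}(t)$ for the set of answer children of its root.

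Let $R$ be a relation on pools. Write $(P,t)\,R^\#\,(Q,u)$ if $t,u$ have the same polarity,
$$P+K(t)\ \ R\ \ Q+K(u),$$
and there is a bijection $g:\mathrm{Ans}(t)\to\mathrm{Ans}(u)$ with
$$P+K(t)+K(a)\ \ R\ \ Q+K(u)+K(ga)\qquad\text{for all }a.$$
Let $\Phi(R)$ consist of the pairs $(P,Q)$ admitting a bijection $f:P\to Q$ with $(P,t)\,R^\#\,(Q,ft)$ for all $t\in P$. The operator $\Phi$ is monotone. Let $\sim$ be its greatest fixed point, and put
$$t\equiv_Pu\iff(P,t)\sim^\#(P,u).$$

If $E$ is a congruence for $+$, three facts are immediate:

- $E^\#$ is an equivalence relation.
- $E^\#$ is preserved by adding one pool to both sides.
- $P\,E\,Q$ implies $(P,t)\,E^\#\,(Q,t)$.

**Lemma 2.** Let $E$ be the least congruence containing $\sim$ and a relation $R$. Suppose each $(P,Q)\in R$ admits a bijection $f:P\to Q$ with $(P,t)\,E^\#\,(P,ft)$ for all $t\in P$. Then $E={\sim}$.

*Proof.* Since $(P,ft)\,E^\#\,(Q,ft)$, we have $R\subseteq\Phi(E)$. Also ${\sim}\subseteq\Phi(E)$.

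The relation $E\cap\Phi(E)$ is an equivalence, by inverting and composing bijections. It is a congruence, by extending $f:P\to Q$ with the identity on an added pool. By minimality $E\subseteq\Phi(E)$, so $E\subseteq{\sim}$. ∎

Taking $R=\emptyset$ shows that $\sim$ is a congruence. Hence $\equiv_P$ is an equivalence, it depends only on the $\sim$-class of $P$, and it is contained in $\equiv_{P+Z}$ for every $Z$.

**Lemma 3.**

(a) $P\sim Q$ if and only if $P$ and $Q$ agree modulo $\equiv_P$.

(b) If $F$ is finite and $P+F\sim Q+F$, then $P\sim Q$. Consequently ${\equiv_{P+F}}={\equiv_P}$.

*Proof.* (a) If $P\sim Q$, there is a bijection with $(P,t)\sim^\#(Q,ft)\sim^\#(P,ft)$. For the converse, apply Lemma 2 to $R=\{(P,Q)\}$.

(b) Let $P\,E\,Q$ mean that $P+F\sim Q+F$ for some finite $F$. This is a congruence containing $\sim$. Take such $P,Q,F$, and let $t\,e\,u$ mean $(P,t)\,E^\#\,(P,u)$. The equivalence $e$ contains $\equiv_{P+F}$. By (a), $P+F$ and $Q+F$ agree modulo $e$. Finite cardinals cancel, so $P$ and $Q$ agree modulo $e$. Apply Lemma 2 with $R=E$. ∎

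The next lemma eliminates the stack of pending questions.

**Lemma 4.** $\mathrm{Th}(A)\cong\mathrm{Th}(B)$ if and only if the pools of component trees of $A$ and $B$ agree modulo $\equiv_0$.

*Proof.* A *configuration* $(P,k)$ consists of a pool and a finite list of trees. It has the following transitions, each carrying the label of the node used:

- $(P,k)\to(P+K(t),kt)$, once for each occurrence $t\in P$;
- $(P,kt)\to(P+K(a),k)$, once for each $a\in\mathrm{Ans}(t)$.

To a nonempty $s\in\mathrm{Th}(A)$ assign the sum of $K(m)$ over the move occurrences $m$ of $s$, and the list of trees rooted at its unanswered questions. The subtree of $\mathrm{Th}(A)$ at $s$ is the unfolding of this configuration. Write $\approx$ for isomorphism of unfoldings. It suffices to show, for $t,u$ of the same polarity, that
$$(K(t),t)\approx(K(u),u)\iff t\equiv_0u.$$

(⇒) Let $P\,R\,Q$ mean $(P,\epsilon)\approx(Q,\epsilon)$. The unfolding of $(P,\epsilon)$ consists of those paths from $(P,k)$ in which no prefix has more answers than questions. Hence $(P,k)\approx(Q,l)$ implies $P\,R\,Q$.

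Using also the answer transitions, we see that $(P+K(t),t)\approx(Q+K(u),u)$ implies $(P,t)\,R^\#\,(Q,u)$ when $t,u$ have the same polarity. So $R\subseteq\Phi(R)$, and therefore $R\subseteq{\sim}$. Now take $P=Q=0$.

(⇐) Relate $(P,t_1\dots t_n)$ to $(Q,u_1\dots u_n)$ if $P\sim Q$ and, for each $i$, the trees $t_i,u_i$ have the same polarity and some bijection $g_i:\mathrm{Ans}(t_i)\to\mathrm{Ans}(u_i)$ satisfies $P+K(a)\sim Q+K(g_ia)$ for all $a$.

The condition on $g_i$ persists when $P,Q$ grow to $P+X\sim Q+Y$. Indeed $Q+X\sim P+X\sim Q+Y$, so
$$P+X+K(a)\sim Q+X+K(g_ia)\sim Q+Y+K(g_ia).$$
Match question transitions by any bijection $f:P\to Q$ respecting $\equiv_P$. Then $(P,t)\sim^\#(Q,ft)$, so the successors are related. Match answer transitions by any admissible $g_n$; again the successors are related. Making these choices level by level gives an isomorphism of unfoldings.

Finally, $t\equiv_0u$ says that $(K(t),t)$ and $(K(u),u)$ are related. ∎

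## 4. Cores

Call $x\in X$ *redundant over* $P$ if its $\equiv_{P+X}$-class $C$ satisfies
$$|P|_C+|X|_C=|P|_C.$$
Equivalently, $|P|_C$ is infinite and at least $|X|_C$. For countable pools this just says that $|P|_C$ is infinite.

Given a tree $t$ and a pool $P$, do the following at every node $m$ of $t$. Mark the members of $K(m)$ that are redundant over $P+\sum K(m')$, where $m'$ ranges over the proper ancestors of $m$. Then delete all marked subtrees at once, and call the result $n_P(t)$. Define the pool
$$N_P(X)=\{\,n_{P+X}(x):x\in X\text{ not redundant over }P\,\}.$$
The root of $n_P(t)$ has pool $N_P(K(t))$. It has the same answers as $t$, and its answer $a$ has pool $N_{P+K(t)}(K(a))$.

By Lemma 3, no redundancy test changes if we replace $P$ by an equivalent pool or add a finite pool to it. Therefore
$$n_P=n_Q\ \text{ and }\ N_P=N_Q\qquad\text{whenever }Q\sim P+F\text{ with }F\text{ finite}.\tag{2}$$

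**Proposition 5.**

(a) $P+X\sim P+N_P(X)$, and $t\equiv_Pn_P(t)$.

(b) $P+X\sim P+Y$ if and only if $N_P(X)=N_P(Y)$. Likewise, $t\equiv_Pu$ if and only if $n_P(t)=n_P(u)$.

*Proof.* (a) Let $R$ consist of all pairs $(P+X,\,P+N_P(X))$, and let $E$ be as in Lemma 2. For all $W$ and $t$,
$$(W,t)\ E^\#\ (W,n_W(t)).\tag{3}$$
Indeed, $W+K(t)\ R\ W+N_W(K(t))$. For an answer $a$, put $Y=N_{W+K(t)}(K(a))$; then
$$W+K(t)+K(a)\ \ R\ \ W+K(t)+Y\ \ E\ \ W+N_W(K(t))+Y.$$

Now let $W=P+X$, and let $X^\circ$ be the non-redundant part of $X$. By the definition of redundancy, there is a bijection $W\to P+X^\circ$ respecting $\equiv_W$. Follow it by the identity on $P$ and by $n_W$ on $X^\circ$. By (3), the resulting bijection $W\to P+N_P(X)$ satisfies the hypothesis of Lemma 2. So $E={\sim}$, and both assertions follow.

(b) The "if" directions follow from (a). For the converses we make two observations.

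First, suppose $P+X\sim P+Y$. For each $\equiv_{P+X}$-class $C$,
$$|P|_C+|X|_C=|P|_C+|Y|_C.$$
If this sum equals $|P|_C$, then neither $X$ nor $Y$ has a non-redundant member in $C$. Otherwise no member in $C$ is redundant, and $|X|_C=|Y|_C$. (Cancel if $|P|_C$ is finite; if it is infinite, both equal the sum.) So the non-redundant members of $X$ and $Y$ can be paired with $x\equiv_{P+X}y$. Moreover $n_{P+X}=n_{P+Y}$ by (2).

Second, suppose $t\equiv_Pu$, and put $W=P+K(t)$. Then $W\sim P+K(u)$, and the answers can be paired with $W+K(a)\sim W+K(ga)$. Moreover $N_W=N_{P+K(u)}$ by (2).

Each observation supplies the hypotheses of the other at the next level. Alternating them constructs the required isomorphism of pruned forests from the roots down. ∎

**Proof of Theorem A.** Define $\mathrm{core}(A)$ by applying $n_0$ to each component tree of $A$. By Lemmas 1 and 4, two arenas are isomorphic in **Gam** exactly when their components agree modulo $\equiv_0$. Proposition 5(a) gives $A\cong\mathrm{core}(A)$, and Proposition 5(b) gives the classification. If every $K(m)$ is finite, every redundancy test is over a finite pool, so nothing is deleted. ∎

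## 5. An algorithm

A *finite presentation* is a finite list $U$ of trees, together with the following data for each $t\in U$:

- its polarity;
- $K(t)$, as a pool over $U$;
- the family $(K(a))_{a\in\mathrm{Ans}(t)}$, as finitely many pools over $U$, each with a multiplicity.

All multiplicities, including those in pools "over $U$", lie in $\mathbb N\cup\{\omega\}$. The trees may have infinite depth, and the entries of $U$ need not be distinct.

For a pool $P$ over $U$, let $\infty(P)$ be the set of entries of multiplicity $\omega$. For $S\subseteq U$, let $\omega S$ contain $\omega$ copies of each member of $S$, and let $\equiv_S$ be the restriction of $\equiv_{\omega S}$ to $U$. Lemma 3 gives
$$P\sim Q\iff P\text{ and }Q\text{ agree modulo }\equiv_{\infty(P)}.\tag{4}$$

**Proposition 6.** Given a finite presentation and $S\subseteq U$, the relation $\equiv_S$ is computable in polynomial space. Hence $P\sim Q$ is decidable in polynomial space for pools over $U$.

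*Proof.* We compute $\equiv_S$ using recursive calls for strict supersets of $S$. Let $\mathcal K$ be the finite set of all pools $K(t)$ and $K(t)+K(a)$, for $t\in U$ and $a\in\mathrm{Ans}(t)$.

Let $e$ be a relation on $U$, and $e^*$ the equivalence it generates. For $X,Y\in\mathcal K$, write $X\lhd_eY$ if $\omega S+X$ and $\omega S+Y$ agree modulo

- $e^*$, when $\infty(X)\subseteq S$;
- $\equiv_{S\cup\infty(X)}$, otherwise.

Let $\approx_e$ be the equivalence on $\mathcal K$ generated by $\lhd_e$. Let $\Psi(e)$ consist of the pairs $(t,u)$ of equal polarity such that $K(t)\approx_eK(u)$ and some bijection $g$ of answers satisfies $K(t)+K(a)\approx_eK(u)+K(ga)$ for all $a$. The existence of $g$ is checked by counting in each $\approx_e$-class.

The operator $\Psi$ is monotone, and $\equiv_S$ is a fixed point by (4). We show that it is the greatest.

Suppose $e\subseteq\Psi(e)$. Let $R$ consist of all pairs $(\omega S+X,\omega S+Y)$ over $U$ that agree modulo $e^*$, and let $E$ be as in Lemma 2. By (4) and the definition of $R$, if $X\approx_eY$ then $\omega S+X\ E\ \omega S+Y$. So $(\omega S,t)\,E^\#\,(\omega S,u)$ for all $(t,u)\in e$, and hence for all $(t,u)\in e^*$. Adding $X$ to both sides verifies the hypothesis of Lemma 2. Thus $E={\sim}$ and $e\subseteq{\equiv_S}$.

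Iterating $\Psi$ from $U\times U$ therefore computes $\equiv_S$. The recursion has depth at most $|U|+1$, and each level stores polynomial-size tables. ∎

**Corollary 7.** Suppose the components of arenas $A$ and $B$ form pools over a finite presentation, and $A\cong B$. Then there is a computable isomorphism $\mathrm{Th}(A)\to\mathrm{Th}(B)$.

*Proof.* Code a move by its path of presentation entries and copy numbers. Follow the construction in Lemma 4. Partition initial moves by $\equiv_0$. At related configurations, partition question transitions by $\equiv_P$, and answer transitions by the $\sim$-class of the resulting pool. These finite partitions are decidable by Proposition 6, and corresponding classes have equal cardinalities. Match the $k$-th member of each class with the $k$-th member of its counterpart. ∎

## 6. From arenas to programs

In [1], a type $A$ denotes a family of $c(A)\in\{1,\omega\}$ copies of one arena. Let $|A|$ be the pool of components of that arena, and let $(-)^\perp$ reverse all polarities. Then:

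- $c(\mathsf{unit})=1$, $c(\mathsf{nat})=\omega$, and $|\mathsf{unit}|=|\mathsf{nat}|=0$.
- $c(A\times B)=c(A)c(B)$ and $|A\times B|=|A|+|B|$.
- $c(A\to B)=1$, and $|A\to B|$ consists of $c(A)$ copies of a tree $t_{A\to B}$. Its root is an O-question with pool $|A|^\perp$. It has $c(B)$ answers, each with pool $|B|$.
- $\mathsf{var}[A]$ is interpreted as $(A\to\mathsf{unit})\times(\mathsf{unit}\to A)$.

This gives a finite presentation of polynomial size, with a tree and its dual for each arrow, and two such pairs for each $\mathsf{var}$. For these trees, write $D(t)$ for the common pool of the answers of $t$.

Terms denote Kleisli maps for the lifted-sum monad $(T,\eta,(-)^*)$ on families of arenas. The arena $TA$ is the single tree $t_{\mathsf{unit}\to A}$. We use two published results.

**Full abstraction** ([1], in the form stated in [3, §II]). Two terms are observationally equivalent if and only if their denotations have the same complete plays, that is, plays in which all questions are answered.

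**Universality** (Murawski and Tzevelekos [8]). Every recursively presentable strategy for a typing $x:A\vdash B$ is the denotation of a term. We invoke this only for types built from the base types and $\to$, coding the integers of [8] as natural numbers.

Universality extends to all types by retractions. Call $A$ a *definable retract* of $A'$ if there are terms from $A$ to $A'$ and back whose composite denotes the identity of $A$. Such retractions compose. By the monad laws they are preserved by $\to$ and $\times$; for pairs, encode from left to right and decode from right to left.

Using `mkvar`, $\mathsf{var}[A]$ is a definable retract of its expansion. Also, $A\times B$ is a definable retract of $(A\to B\to\mathsf{unit})\to\mathsf{unit}$, by
$$\langle x,y\rangle\mapsto\lambda k.\,k\,x\,y,\qquad p\mapsto\mathsf{new}\ u,v\ \mathsf{in}\ \big(p\,(\lambda x.\lambda y.\,(u:=x;\,v:=y));\ \langle!u,!v\rangle\big).$$
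The composite is the identity because a read from a cell plays copycat with the last write.

So every type is a definable retract of one built from base types and $\to$. To define a computable Kleisli map, transport it along these retractions, apply universality, and transport back.

**Proposition 8.** $A\cong_{\mathcal L}B$ if and only if $c(A)=c(B)$ and $|A|\sim|B|$.

*Proof.* The right-hand side says $t_{\mathsf{unit}\to A}\equiv_0t_{\mathsf{unit}\to B}$. By Lemmas 1 and 4, this is equivalent to $TA\cong TB$ in **Gam**.

Let inverse terms denote $\sigma$ and $\tau$. By full abstraction, each component of $\sigma;\tau^*$ has the same complete plays as the corresponding component $\eta_i$ of $\eta$. Every question in these arenas has an answer, so every play of $\eta_i$ extends to a complete play of $\eta_i$. The component therefore contains $\eta_i$. Since $\eta_i$ responds to every legal move, determinism forces equality. Thus $\sigma;\tau^*=\eta$, and symmetrically $\tau;\sigma^*=\eta$. Hence $\sigma^*$ and $\tau^*$ are inverse in **Gam**.

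Conversely, suppose $TA\cong TB$. Corollary 7 gives a computable isomorphism $\theta=\sigma_\varphi:TA\to TB$, with computable inverse. In each thread, $\theta$ first asks the initial question of $TA$, waits for its answer, and never asks it again. By the definition of Kleisli extension, $\theta=(\eta;\theta)^*$. The same holds for $\theta^{-1}$. So $\eta;\theta$ and $\eta;\theta^{-1}$ are computable, mutually inverse Kleisli maps. They are denoted by terms, which are inverse by full abstraction. ∎

With Theorem A, this proves the equivalence of items 1 and 2 in Theorem B. With Proposition 6, it proves the upper bound in Theorem C.

## 7. A complete proof system

We use equational logic on types, with the axioms
$$A\times B=B\times A,\qquad A\times(B\times C)=(A\times B)\times C,\qquad A\times\mathsf{unit}=A,$$
$$\mathsf{var}[A]=(A\to\mathsf{unit})\times(\mathsf{unit}\to A),\qquad\mathsf{nat}\times\mathsf{nat}=\mathsf{nat},$$
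$$(\mathsf{nat}\times A\to B)\times(A\to B)=(\mathsf{nat}\times A\to B).$$
A *tuple* is a finite product of arrow types, the empty product being $\mathsf{unit}$. There are two further rules.

**(C)** From $\mathsf{unit}\to A=\mathsf{unit}\to B$, infer $A=B$.

**(R)** Let $Z,X_i,X_i',Y_i,Y_i'$ be tuples, let $\varepsilon_i,\delta_i\in\{\mathsf{unit},\mathsf{nat}\}$, and put
$$F=\prod_i(\varepsilon_i\times X_i\to\delta_i\times Y_i),\qquad F'=\prod_i(\varepsilon_i\times X_i'\to\delta_i\times Y_i').$$
Infer $(Z\to F)=(Z\to F')$ from the following premises, for all $i$:
$$(F\to Z\times X_i)=(F\to Z\times X_i'),\qquad(Z\times X_i\to F\times Y_i)=(Z\times X_i\to F\times Y_i').$$

Derivations are ordinary finite trees.

*Examples.* Take $Z=X_1=\mathsf{nat}\to\mathsf{unit}$ and $X_1'=\mathsf{unit}\to\mathsf{unit}$, with all other parameters $\mathsf{unit}$. The premises follow from the axioms, and the conclusion is (1).

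Take instead $\varepsilon_1=\mathsf{nat}$ and $Y_1'=\mathsf{unit}\to\mathsf{unit}$, with all other parameters $\mathsf{unit}$. Using (C), we obtain the much smaller isomorphism
$$\mathsf{nat}\to\mathsf{unit}\ \cong_{\mathcal L}\ \mathsf{nat}\to\mathsf{unit}\to\mathsf{unit}.$$

### Soundness

We use Proposition 8. The axioms preserve $c$ and $|\cdot|$. Products preserve isomorphism because $\sim$ is a congruence. Arrows with isomorphic domains and codomains have $\equiv_0$-equivalent trees with equal multiplicities, hence equivalent pools. The case of $\mathsf{var}$ follows.

By Lemma 3, singleton pools $\{t\}$ and $\{u\}$ are equivalent exactly when $t\equiv_0u$. This proves (C). It also shows, for tuples $Z,X,Y$, that
$$(Z\to X)\cong_{\mathcal L}(Z\to Y)\iff|Z|^\perp+|X|\sim|Z|^\perp+|Y|.$$
For (R), put $W=|Z|^\perp+|F|$. Since $\sim$ is invariant under $(-)^\perp$, the premises say
$$W+|X_i|^\perp\sim W+|X_i'|^\perp,\qquad W+|X_i|^\perp+|Y_i|\sim W+|X_i|^\perp+|Y_i'|.$$
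So corresponding trees of $F$ and $F'$ are $\equiv_W$-equivalent. Lemma 3(a) gives $W\sim|Z|^\perp+|F'|$, which is the conclusion.

### Completeness

**Step 1: the axioms identify types with equal $c$ and equal pools.** Argue by induction on the height of the pool. Each type equals $\varepsilon\times X$, with $\varepsilon\in\{\mathsf{unit},\mathsf{nat}\}$ and $X$ a tuple. Each factor of $X$ equals $X'\to\delta\times Y'$ or $\mathsf{nat}\times X'\to\delta\times Y'$, with $X',Y'$ tuples. It contributes one or $\omega$ copies of its tree, respectively. By induction, factors with equal trees can be written with the same $X',\delta,Y'$. By the last two axioms, a factor of multiplicity $\omega$ absorbs all other factors with its tree. What remains is determined, up to order, by $c$ and the pool.

**Step 2: the rule in terms of pools.** Expand $\mathsf{var}$ in the two given types, and let $h$ bound their numbers of arrows. Let $U$ be the set of trees of $\mathsf{var}$-free arrow types with at most $h$ arrows, together with their duals.

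The set $U$ is finite, by induction on $h$. For $t\in U$, the pools $K(t)$ and $D(t)$ are over $U$. Moreover $U$ is closed under every $n_P$. Indeed, all nodes arising from one arrow occurrence undergo the same redundancy test, so $n_P$ amounts to replacing some arrow subterms by $\mathsf{unit}$.

A pool $X$ over $U$ of one polarity is, up to $(-)^\perp$, the pool of a tuple $\ulcorner X\urcorner$. By Step 1, this tuple is unique up to the axioms.

Let $p$ be a polarity and $\bar p$ its opposite. Suppose $W$ and $W'$ have the same part $Z$ of polarity $\bar p$, and parts $F$ and $F'$ of polarity $p$. Write $W=_pW'$ if
$$(\ulcorner Z\urcorner\to\ulcorner F\urcorner)=(\ulcorner Z\urcorner\to\ulcorner F'\urcorner)$$
is derivable.

Rule (R) now reads as follows. In $W$, simultaneously replace finitely many blocks, each of one or $\omega$ copies of a tree $t$ of polarity $p$, by equally many copies of a tree $t'$ with the same polarity and number of answers. The result is $=_p$ to $W$, provided each replacement satisfies
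$$W+K(t)=_{\bar p}W+K(t'),\qquad W+K(t)+D(t)=_pW+K(t)+D(t').\tag{5}$$

**Step 3: pruning is derivable.** For pools $P,X$ over $U$, with $X$ of polarity $p$, we prove
$$H(P,X):\qquad P+N_P(X)=_pP+X.$$
We use lexicographic induction on the pair $\big(|U\setminus\infty(P)|,\ \text{height of }X\big)$. The case $X=0$ is trivial.

By (2), (5) and Proposition 5(a), replacing $n_W(t)$ by $t$ in a pool $W$ is permitted once we know
$$H(W,K(t))\quad\text{and}\quad H\big(W+N_W(K(t)),\,D(t)\big).\tag{6}$$

Put $n=n_{P+X}$. Let $S$ be the set of members of $\infty(P)$ of polarity $p$, and set
$$W=P+n(X)+\omega\,n(S),$$
where $n$ is applied memberwise. Since $P+\omega S=P$, Lemma 3(a) and Proposition 5(a) give $W\sim P+X$. Hence $n_W=n$.

If $x\in X$ is redundant over $P$, then $x\equiv_{P+X}u$ for some $u\in S$, because $U$ is finite. So $n(x)=n(u)$. We therefore also have the equality of multisets
$$W=P+N_P(X)+\omega\,n(S).$$

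*Case 1: $\infty(W)\supsetneq\infty(P)$.* The induction hypothesis gives (6) for every $t\in U$. In the first expression for $W$, replace $n(X)$ by $X$ and $\omega\,n(S)$ by $\omega S$. This gives $W=_pP+X$. In the second expression, replace only $\omega\,n(S)$ by $\omega S$. This gives $W=_pP+N_P(X)$.

*Case 2: $\infty(W)=\infty(P)$.* Then $n(S)\subseteq\infty(P)$, so $W=P+n(X)=P+N_P(X)$. For $t\in X$, the instances (6) have smaller height and no larger first measure, so they hold. Replacing $n(X)$ by $X$ gives $H(P,X)$.

**Step 4: conclusion.** Suppose $A\cong_{\mathcal L}B$. By Proposition 8, the axioms give $A=\varepsilon\times X$ and $B=\varepsilon\times Y$ for tuples with $|X|\sim|Y|$. By Proposition 5(b), $N_0(|X|)=N_0(|Y|)$. So $H(0,|X|)$ and $H(0,|Y|)$ derive $\mathsf{unit}\to X=\mathsf{unit}\to Y$. Rule (C) gives $X=Y$, hence $A=B$. This proves Theorem B. ∎

## 8. PSPACE-hardness

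Let $z=t_{\mathsf{unit}\to\mathsf{nat}}$. For an integer *tag* $k\ge1$ and a pool $X$ of polarity O, let $k[X]$ be the O-tree whose root has empty pool and one answer, with pool $kz+X$. If $X=|Y|$ for a tuple $Y$, then one copy and $\omega$ copies of $k[X]$ are the pools of
$$\mathsf{unit}\to(\mathsf{unit}\to\mathsf{nat})^k\times Y\qquad\text{and}\qquad\mathsf{nat}\to(\mathsf{unit}\to\mathsf{nat})^k\times Y.$$

Suppose every member of $P$, $X$ and $Y$ has exactly one answer. Then
$$k[X]\equiv_Pl[Y]\iff k=l\ \text{ and }\ P+X\sim P+Y.\tag{7}$$
Indeed, the left side says $P+kz+X\sim P+lz+Y$. Counting members with infinitely many answers gives $k=l$, and $kz$ cancels by Lemma 3(b). The converse holds because $\sim$ is a congruence.

Say that $P$ *absorbs* $x$ if $P+x\sim P$. For finitely presented $P$, Lemma 3(a) shows that this holds exactly when $x\equiv_Pu$ for some $u\in\infty(P)$. It also shows, for finite $F$, that $P+F\sim P$ exactly when $P$ absorbs every member of $F$.

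We reduce from the truth of quantified Boolean formulas
$$\mathsf Q_1v_1\cdots\mathsf Q_rv_r.\ C_1\wedge\dots\wedge C_s,$$
where the $C_j$ are clauses. Choose distinct tags, of size linear in the formula: $p_\ell$ and $g_\ell$ for each literal $\ell$, $c_j$ for each clause, and $h_1,\dots,h_{r+1}$. Put $G_\ell=g_\ell[\omega\,p_\ell[0]]$.

Let $P$ contain $\omega$ copies of each of the following trees:

- $c_j[p_\ell[0]]$, for each literal $\ell\in C_j$;
- $h_{r+1}[c_1[0]+\dots+c_s[0]]$;
- $g_\ell[\omega\,p_\ell[0]+h_{i+1}[0]]$, for $\ell\in\{v_i,\neg v_i\}$;
- $h_i[G_{v_i}]$ and $h_i[G_{\neg v_i}]$, if $\mathsf Q_i=\exists$;
- $h_i[G_{v_i}+G_{\neg v_i}]$, if $\mathsf Q_i=\forall$.

For a set $\alpha$ of literals, let $P_\alpha=P+\sum_{\ell\in\alpha}\omega\,p_\ell[0]$. Applying (7) to the members of $P_\alpha$ with the relevant tag gives:

- $P_\alpha$ absorbs $p_\ell[0]$ iff $\ell\in\alpha$.
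- $P_\alpha$ absorbs $c_j[0]$ iff $\alpha$ meets $C_j$.
- $P_\alpha$ absorbs $h_{r+1}[0]$ iff $\alpha$ meets every clause.
- For $\ell\in\{v_i,\neg v_i\}$, $P_\alpha$ absorbs $G_\ell$ iff $P_{\alpha\cup\{\ell\}}$ absorbs $h_{i+1}[0]$.
- For $i\le r$, $P_\alpha$ absorbs $h_i[0]$ iff it absorbs at least one of $G_{v_i},G_{\neg v_i}$ (when $\mathsf Q_i=\exists$), or both (when $\mathsf Q_i=\forall$).

Let $\alpha$ be an assignment to $v_1,\dots,v_{i-1}$. By downward induction on $i$, $P_\alpha$ absorbs $h_i[0]$ exactly when $\mathsf Q_iv_i\cdots\mathsf Q_rv_r.\bigwedge_jC_j$ is true under $\alpha$. So the formula is true if and only if $P+h_1[0]\sim P$.

Both pools are pools of tuples computable in polynomial time. Their arrows have domain $\mathsf{unit}$ or $\mathsf{nat}$. The deepest nesting is $h_i,g_\ell,p_\ell,z$, of length four. Proposition 8 completes the proof of Theorem C. ∎

## 9. No finite equational axiomatization

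Suppose that a finite set $\Sigma$ of equations with type variables axiomatizes $\cong_{\mathcal L}$. Thus all closed instances of its equations are isomorphisms, and any two isomorphic types are connected by a chain of replacements of such instances inside types. Expanding $\mathsf{var}$ everywhere, we may assume that it does not occur.

Choose $r\ge2$ greater than the total number of arrows in any equation of $\Sigma$. Take tags $1,\dots,r$ cyclically, and put
$$u_i=i\big[(i+1)[0]\big],\qquad P=\sum_i\omega\,u_i,\qquad Q=\sum_i\omega\,i[0].$$
The pool $Q$ absorbs every $(i+1)[0]$, so $u_i\equiv_Qi[0]$ and $Q\sim P$. The corresponding tuples are therefore isomorphic. We show that $\Sigma$ does not connect them.

For $J\subseteq\{1,\dots,r\}$, define $\rho_J$ recursively on the trees and pools of types and their duals:

- On a tree $t$, apply $\rho_J$ to $K(t)$ and $D(t)$.
- On a pool, apply $\rho_J$ to every member, then remove all copies of $u_i$ and $u_i^\perp$ with $i\in J$.

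On a type, this amounts to working from the leaves upwards and replacing by $\mathsf{unit}$ each arrow whose tree has become such a $u_i$. Write $\rho$ for $\rho_{\{1,\dots,r\}}$.

Call a tree *sparse* if all its pools $K(m)$ are finite. Call a pool sparse if it is finite and its members are sparse. Each $u_i$ is sparse. The pool $\rho(P)=0$ is sparse, whereas $\rho(Q)=Q$ is not.

**Lemma 9.** Suppose $J$ omits some index. If $X\sim Y$ are pools of types and $\rho_J(X)$ is sparse, then $\rho_J(X)=\rho_J(Y)$.

*Proof.* Let $G=\sum_{i\in J}\omega(u_i+u_i^\perp)$. It does not absorb $z$. If it absorbs $j[0]$, then by (7) we have $j\in J$ and it absorbs $(j+1)[0]$. Iterating would reach the omitted index, so $G$ absorbs no $j[0]$. The same holds for duals. Hence $n_G$ fixes the members of $G$.

By (2), Lemma 3(b) and Proposition 5(b), we obtain:

(†) If $G+V\sim G+F$ with $F$ finite, then $N_{G+V}=N_G$. Moreover, $N_G(V)$ is obtained by applying $n_G$ to each member of $V$ and then removing all copies of members of $G$.

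By Proposition 5(a), the hypothesis of (†) holds whenever $N_G(V)$ is finite.

We claim, for a pool $V$ of a type or its dual, that *if either $\rho_J(V)$ or $N_G(V)$ is sparse, then they are equal.* Use induction on height.

First let $x\in V$ be such that $\rho_J(x)$ or $n_G(x)$ is sparse. By induction, $N_G(K(x))=\rho_J(K(x))$, and this pool is finite. So $N_{G+K(x)}=N_G$ by (†), and the induction hypothesis also applies to $D(x)$. Thus $\rho_J(x)=n_G(x)$.

Now suppose $\rho_J(V)$ is sparse. For $x\in V$, the tree $\rho_J(x)$ is either kept or a member of $G$. So it is sparse and equals $n_G(x)$. Each $x\in\infty(V)$ must be removed, so it is $\equiv_G$-equivalent to a member of $G$. Hence $G+V\sim G+F$ for a finite $F$, and (†) gives $N_G(V)=\rho_J(V)$.

Suppose instead that $N_G(V)$ is sparse. Then (†) applies and shows that every $n_G(x)$ is sparse. So $n_G(x)=\rho_J(x)$, and again $N_G(V)=\rho_J(V)$. This proves the claim.

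Finally, $X\sim Y$ gives $N_G(X)=N_G(Y)$ by Proposition 5(b). Applying the claim twice,
$$\rho_J(X)=N_G(X)=N_G(Y)=\rho_J(Y).\qquad∎$$

**Proof of Theorem D.** Call a type $A$ *clean* if $\rho(|A|)$ is sparse. Subterms of clean types are clean. This is immediate for products. For a clean arrow with tree $t$, the tree $\rho(t)$ is either kept or equal to some $u_i$, so it is sparse in both cases.

Consider a step that replaces $A_1\theta$ by $A_2\theta$ inside a clean type. Here $A_1=A_2$ is an equation of $\Sigma$, read in either direction, and $\theta$ is a closed substitution. Let $\theta'$ be obtained by applying $\rho$ to each substituted type. Then
$$\rho(|A_j\theta'|)=\rho(|A_j\theta|)\qquad(j=1,2).$$

When $\rho$ is applied to $A_1\theta'$ and $A_2\theta'$, only arrows written in $A_1$ or $A_2$ can be erased. There are fewer than $r$ of these, so some $u_m$ is never used. Thus $\rho$ acts on both types as $\rho_J$, where $J=\{1,\dots,r\}\setminus\{m\}$.

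The instance $A_1\theta'=A_2\theta'$ is an isomorphism, so $|A_1\theta'|\sim|A_2\theta'|$. Since $A_1\theta$ is clean, Lemma 9 gives $\rho(|A_1\theta|)=\rho(|A_2\theta|)$. Also $c(A_1\theta)=c(A_2\theta)$. Both $c$ and $\rho(|\cdot|)$ are compositional, so the whole type remains clean after the step.

The tuple with pool $P$ is clean, and the isomorphic tuple with pool $Q$ is not. So $\Sigma$ cannot connect them, a contradiction. ∎
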